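# Jabuka's genus bound for Dehn surgeries, by cabling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabuka proved that $p/q$-surgery on a knot of genus $g\ge1$ has at least $p-(2g-1)|q|$ spin$^c$ structures with $\widehat{HF}\cong\mathbb Z$. We give a short proof that uses neither knot Floer homology nor the mapping cone formula. We pass to an integer surgery on a cable, where one term of the surgery exact sequence vanishes.

## 1. The theorem and earlier work

All Floer groups have integer coefficients. A spin$^c$ structure $\mathfrak s$ on a rational homology sphere $Y$ is an *$L$-structure* if $\widehat{HF}(Y,\mathfrak s)\cong\mathbb Z$. Let $\ell(Y)$ be the number of $L$-structures.

**Theorem** (Jabuka [J1]). *Let $K\subset S^3$ be a knot of genus $g\ge1$, let $p>0$ and $q\neq0$ be coprime integers, and let $Y=S^3_{p/q}(K)$. Then*
$$2g-1\ \ge\ \frac{p-\ell(Y)}{|q|}.$$

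**Known proofs.** Jabuka's proof uses the rational surgery formula of Ozsváth and Szabó [OS5], which expresses $\widehat{HF}(Y,\mathfrak s)$ as the homology of an infinite mapping cone built from the knot Floer complex. He counts the residues $i$ for which $\lfloor (i+ps)/q\rfloor$ avoids $(-g,g)$ for all $s$, and computes the homology of the cone for those residues. His later rank formulas [J2] use the same machinery.

The mod 2 version of the bound can also be read off from the immersed curve of $K$ [HRW, Ha], by counting lines of slope $p/q$ that meet the curve once. That count is quick, but it rests on bordered Floer homology, its pairing theorem and its classification by curves. It also does not exclude odd torsion.

For integer slopes there is a much more elementary argument, which combines the surgery exact sequence with the adjunction inequality. It is standard; compare [R, §5.1] and [OS3, Remark 4.3].

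**What is new.** We show that this elementary argument, applied to a cable of $K$, proves the theorem for all rational slopes with no loss. The key observation is that it produces exactly $p-(2g-1)|q|$ *consecutive* $L$-structures on a connected sum $Y\#L$, with $L$ a lens space. Because they are consecutive, they stay distinct when restricted to $Y$.

The reducible surgery on a cable is classical [G]. Hedden [He], Hom [Ho] and Wu [W] used it to study Floer invariants of cables. The restriction of spin$^c$ structures to the summands of a reducible surgery is exploited in [HLZ] and [W]. I know of no earlier use of these ideas to prove Jabuka's bound. Only the proof is claimed as new.

## 2. Standard facts

We use four general properties of the Floer homology of closed 3-manifolds, all from the foundational paper [OS1].

**(A) Adjunction** [OS1, Theorem 7.1]. Let $b_1(M)>0$, and let $\Sigma\subset M$ be a closed, connected, oriented surface of genus $h\ge1$. If $|\langle c_1(\mathfrak s),[\Sigma]\rangle|>2h-2$, then $HF^+(M,\mathfrak s)=0$.

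**(B) The integer surgery sequence** [OS1, Theorem 9.19]. Let $C\subset S^3$ be a knot with meridian $m$, and let $n>0$. Let $\mathfrak s_j$ be the spin$^c$ structure on $S^3_0(C)$ with $c_1(\mathfrak s_j)=2j\,PD[m]$. The spin$^c$ structures on $S^3_n(C)$ can be labelled $\mathfrak t_i=\mathfrak t_0+i\,PD[m]$ so that, for each $i$, there is a $U$-equivariant exact sequence
$$\cdots\to\bigoplus_{j\equiv i\ (\mathrm{mod}\ n)}HF^+(S^3_0(C),\mathfrak s_j)\to HF^+(S^3_n(C),\mathfrak t_i)\to HF^+(S^3)\to\cdots .$$
For this form of the indexing see [OS2, §7], [OS4, Theorem 2.2] and Remark 2 below.

**(C) Lens space summands** [OS1, Propositions 3.1 and 6.1]. If $L$ is a lens space or $S^3$, then $\widehat{HF}(Y\#L,\mathfrak y\#\mathfrak u)\cong\widehat{HF}(Y,\mathfrak y)$ for all $\mathfrak y$ and $\mathfrak u$.

**(D) Orientation reversal** [OS1, Proposition 2.5]. The group $\widehat{HF}(-Y,\mathfrak s)$ is the cohomology of $\widehat{CF}(Y,\mathfrak s)$. Hence $\ell(-Y)=\ell(Y)$, by the universal coefficient theorem.

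We also need two classical facts about cables, for which see Gordon [G] and Schubert [S]. We include their proofs.

**Lemma.** *Let $K$ have genus $g$, and let $p,q>0$ be coprime. Let $V$ be a tubular neighbourhood of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $C\subset\partial V$ be a simple closed curve in the class $p\mu+q\lambda$. Then:*

1. *$S^3_{pq}(C)\cong S^3_{p/q}(K)\#L$, where $L$ is a lens space or $S^3$.*
2. *$C$ has a connected Seifert surface of genus $h$, where $2h-1=pq-p+(2g-1)q$.*

*Proof.* Let $E$ be the exterior of $K$.

(1) The torus $\partial V$ gives $C$ the framing $pq$. Surgery with this framing attaches one 2-handle to $E$ and one to $V$, both along $C$, and glues the results along their boundary spheres. The first piece is a punctured $S^3_{p/q}(K)$. The second is a punctured union of two solid tori, with first homology of order $q$.

(2) Take $q$ parallel genus $g$ Seifert surfaces in $E$ and $p$ meridian discs in $V$. Their boundaries form a grid on $\partial V$ with $pq$ crossings, and the oriented smoothing of this grid is $C$. Pull the pieces slightly off $\partial V$ and join them by a twisted band at each crossing. This gives a connected oriented surface bounded by $C$, with Euler characteristic $1-2h=q(1-2g)+p-pq$. ∎

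## 3. Proof of the theorem

The mirror $\overline K$ has genus $g$, and $-Y=S^3_{-p/q}(\overline K)$. So by (D) we may assume $q>0$. Put
$$N=p-(2g-1)q .$$
We must show that $\ell(Y)\ge N$, and we may assume $N>0$. Note that $N<p$, because $g\ge1$.

Take $C$, $L$ and $h$ from the Lemma, and put $n=pq$. Then $S^3_n(C)=Y\#L$ and $2h-1=n-N$. In particular $h\geq 1$, and
$$I=\{h,\ h+1,\ \dots,\ n-h\}$$
consists of exactly $N$ consecutive integers.

**Step 1: $\mathfrak t_i$ is an $L$-structure on $Y\#L$ for every $i\in I$.**

Cap off the Seifert surface of $C$ to get a closed surface $\Sigma\subset S^3_0(C)$ of genus $h$. It meets $m$ once, so $|\langle c_1(\mathfrak s_j),[\Sigma]\rangle|=2|j|$. Every $j\equiv i\pmod n$ has $|j|\ge h$. By (A), the direct sum in (B) therefore vanishes, and
$$HF^+(S^3_n(C),\mathfrak t_i)\cong HF^+(S^3)=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$$
as $\mathbb Z[U]$-modules. On this module $U$ is surjective with kernel $\mathbb Z$. The long exact sequence of $0\to\widehat{CF}\to CF^+\xrightarrow{U}CF^+\to0$ now gives $\widehat{HF}(S^3_n(C),\mathfrak t_i)\cong\mathbb Z$.

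**Step 2: these restrict to $N$ distinct $L$-structures on $Y$.**

Write $\mathfrak t_i=\mathfrak y_i\#\mathfrak u_i$. By (C) and Step 1, $\mathfrak y_i$ is an $L$-structure on $Y$ for every $i\in I$.

The class $PD[m]$ generates $H^2(Y\#L)=H^2(Y)\oplus H^2(L)$. Its first component $a$ therefore generates $H^2(Y)\cong\mathbb Z/p$. Since $\mathfrak y_i=\mathfrak y_0+ia$, we have $\mathfrak y_i=\mathfrak y_{i'}$ only if $i\equiv i'\pmod p$. The elements of $I$ are $N<p$ consecutive integers, so they are distinct modulo $p$. Hence $\ell(Y)\ge N$. ∎

## 4. Remarks

**1. Why consecutiveness matters.** Merely counting $L$-structures on $Y\#L$ gives $q\,\ell(Y)\ge N$, which loses a factor of $q$. Step 2 recovers that factor. For example, $9/2$-surgery on a genus one knot has $n=18$, $h=6$ and $I=\{6,\dots,12\}$. These seven integers are distinct modulo $9$, so $\ell\ge7$. For the figure-eight knot, Jabuka [J1] computes $\ell=7$.

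**2. The labelling in (B).** In [OS1] the direct sum runs over a fibre of a map $Q:\mathrm{Spin}^c(S^3_0(C))\to\mathrm{Spin}^c(S^3_n(C))$. We recall why this agrees with the statement above.

The map $Q$ is defined using the standard cobordism $X$ whose three ends are $S^3_0(C)$, $S^3_n(C)$ and $L(n,1)$. It is characterized by the condition that $\mathfrak s$, $Q(\mathfrak s)$ and a fixed spin$^c$ structure on $L(n,1)$ extend together over $X$ [OS2, §7]. The annulus $m\times[0,1]\subset X$ joins the first two ends and misses the third. Twisting an extension by its Poincaré dual gives $Q(\mathfrak s+PD[m])=Q(\mathfrak s)+PD[m]$. Setting $\mathfrak t_i=Q(\mathfrak s_i)$ yields (B).

**3. What has been removed.** The surgery formula used in [J1] is itself proved in [OS5] from an exact sequence generalizing (B), together with:

- knot Floer homology for rationally null-homologous knots;
- the large surgery theorem;
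- a Künneth formula for knots;
- a grading and truncation argument that identifies the mapping cone.

To apply the formula, one also needs the knot Floer version of (A), the count with floor functions, and the computation of the homology of the cone.

The proof above needs none of this beyond the closed-manifold facts (A)–(D). Those facts do not mention non-integral surgery on a knot, and genus enters only through (A). The passage to rational slopes is carried out entirely by the Lemma and Step 2. No differential or cobordism map has to be computed.
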